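\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}{{\noindent\bf Proof. }}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\bf
Spectral localization and global regularity for the critical\\
Euler--Boussinesq system in bounded domains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
We consider the two dimensional Boussinesq system without viscosity in a smooth bounded domain, with the temperature diffused by the square root $\Lambda$ of the Dirichlet or Neumann Laplacian. For initial data of any size in $C^{1,\gamma}$ we prove that the solution is global, that its vorticity is bounded uniformly in time, and that its temperature converges exponentially. The diffusion may be weakened to order $\Lambda/g(\Lambda)$ under an Osgood condition which allows $g=\log$. We obtain global regularity under the same condition on the plane, where it was known for $g=\log^{1/2}$.
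\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary and outer normal $n$. We study the Euler--Boussinesq system
\begin{equation}\label{EB1}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=\theta e_2,\qquad \dv u=0,\\
\partial_t\theta+u\cdot\nabla\theta+\Phi(A)\theta=0,
\end{cases}
\qquad t>0,\ x\in\Omega,
\end{equation}
\begin{equation}\label{EB2}
u\cdot n=0\ \text{ on }\partial\Omega,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{equation}
Here $e_2=(0,1)$, and $A$ is $-\Delta$ with either the Dirichlet or the Neumann condition. The main example of diffusion is $\Phi(A)=\Lambda:=A^{1/2}$. The system describes an ideal fluid driven by buoyancy. Its vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta ,
\end{equation}
so the diffusion has to compensate for one derivative of $\theta$. This is why $\Lambda$ is called critical.

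We first review the case of the plane. Global regularity for the diffusion $\Lambda^\beta$ was proved by Chae~\cite{Chae} for $\beta=2$, by Hmidi and Zerguine~\cite{HZ} for $1<\beta<2$, and by Hmidi, Keraani and Rousset~\cite{HKR} for $\beta=1$ (see also Ye~\cite{Ye}). Hmidi~\cite{Hm} went below the critical order and treated $\Lambda/\log^a(e^4+\Lambda)$ with $0\le a\le1/2$. This is the widest range of which we are aware. For the system with fractional dissipation in both equations we refer to \cite{SW} and to the recent papers \cite{SWXY,LWXY}.

A boundary is a serious matter for this system. Without diffusion, Chen and Hou~\cite{CH} showed that smooth solutions can blow up on the boundary. The global results in bounded domains require a full Laplacian, either for the temperature (Zhao~\cite{Zhao}) or for the velocity (Lai, Pan and Zhao~\cite{LPZ}). The proofs in \cite{HKR,Hm} rest on Fourier analysis, and to our knowledge it has remained open whether critical diffusion prevents blow-up in a bounded domain. The corresponding question for the surface quasi-geostrophic (SQG) equation was studied by Constantin and Ignatova~\cite{CI} and answered by Constantin, Ignatova and Nguyen~\cite{CIN}.

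In this paper we answer the question affirmatively, for both boundary conditions and for a class of supercritical diffusions. We assume that $\Phi$ is a Bernstein function of the form
\begin{equation}\label{Bern}
\Phi(z)=\int_0^\infty(1-e^{-sz})\,\mu(ds),\qquad \mu\ge0,\quad\int_0^\infty\min\{s,1\}\,\mu(ds)<\infty ,
\end{equation}
and that there are $C_0>0$ and a nondecreasing $g:[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{H}
\frac{\lambda}{C_0\,g(\lambda)}\le\Phi(\lambda^2)\le C_0\lambda\quad(\lambda\ge1),\qquad
\lim_{\lambda\to\infty}\frac{\log g(\lambda)}{\log\lambda}=0,\qquad
\int_1^\infty\frac{d\lambda}{\lambda\,g(\lambda)}=\infty .
\end{equation}
By the composition rules for complete Bernstein functions \cite[Chapter 7]{SSV}, this covers
\[
\Phi(A)=\Lambda\qquad\text{and}\qquad\Phi(A)=\frac{\Lambda}{\log^a(b+\Lambda)}\quad(0<a\le1,\ b>1).
\]

For $0<\gamma<1$, let $C^{1,\gamma}_A$ be the space of $f\in C^{1,\gamma}(\overline\Omega)$ with $f=0$ on $\partial\Omega$ in the Dirichlet case, and with $\partial_nf=0$ on $\partial\Omega$ in the Neumann case. We call a vector field \emph{admissible} if it is Lipschitz, divergence free and tangent to $\partial\Omega$. We put $\theta_\infty=0$ in the Dirichlet case and $\theta_\infty=|\Omega|^{-1}\int_\Omega\theta_0$ in the Neumann case.

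\begin{thm}\label{thm:1}
Assume \eqref{Bern} and \eqref{H}, and let $0<\gamma<1$. For every admissible $u_0\in C^{1,\gamma}(\overline\Omega)$ and every $\theta_0\in C^{1,\gamma}_A$, the problem \eqref{EB1}, \eqref{EB2} has a unique global solution with
\[
u\in L^\infty_{\rm loc}([0,\infty);C^{1,\gamma}(\overline\Omega)),\quad
\theta\in L^\infty_{\rm loc}([0,\infty);C^{1,\gamma}_A),\quad
\partial_tu,\partial_t\theta\in L^\infty_{\rm loc}([0,\infty);L^2).
\]
There are $\delta>0$, depending only on $A$ and $\Phi$, and $C>0$, depending also on $\gamma$ and the data, such that for all $t\ge0$
\begin{equation}\label{bounds}
\|\omega(t)\|_{L^\infty}\le C,\qquad
\|\theta(t)-\theta_\infty\|_{C^{1,\gamma}}\le Ce^{-\delta t},\qquad
\|u(t)\|_{C^{1,\gamma}}\le\exp(Ce^{Ct}).
\end{equation}
\end{thm}

The last bound is the double exponential rate of the Euler equations, to which the system reduces when $\theta_0=0$ (cf.~\cite{KS}).

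We now describe the proof. It starts from the method that Iwabuchi~\cite{Iw} introduced for local solutions of critical SQG on a ball. There the Littlewood--Paley decomposition is replaced by resolvents, whose commutator with a tangent vector field can be computed exactly. The diffusion is then bounded from below at a maximum point of each block, as Wang and Zhang~\cite{WZ} had done on the plane. We use the blocks
\[
Q_r=1-R_r,\qquad R_r=(1+r^2A)^{-1},\qquad 0<r\le1 .
\]
Since these have no spectral gap, the lower bound cannot hold for each block separately, as one sees from a fixed eigenfunction when $r\to0$. We prove a version with a low frequency remainder (Proposition~\ref{prop:loc}), which can be absorbed in H\"older norms. It bounds $\|\theta\|_{C^{1,\gamma}}$ by a power of $\|\nabla u\|_{L^p}$.

To estimate $\omega$ we follow \cite{HKR} and add a corrector, here a truncation of $\partial_1(1+\Phi(A))^{-1}\theta$. This produces a commutator. In the critical case our estimate for it has the form
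\[
\big\|[u\cdot\nabla,\ \partial_1(1+\Lambda)^{-1}]\theta\big\|_{L^p}\le C\|u\|_{W^{1,p}}\|\theta\|_{L^\infty},\qquad 2<p<\infty
\]
(Proposition~\ref{prop:comm}). There is no logarithmic loss, and this is what allows the Osgood condition in \eqref{H}. On the plane such an estimate is a classical bound of Calder\'on commutator type \cite{CM,CJ}. The new point is the boundary, where we subtract from $u$ a multiple of a fixed tangent field. The tangent field is handled by the exact commutator formula, and the rest by a Hardy type inequality.

The same argument improves the range in \cite{Hm}.

\begin{thm}\label{thm:2}
Assume \eqref{Bern} and \eqref{H}. Let $\Omega=\mathbb R^2$, $A=-\Delta$ and $m>2$. For all $u_0,\theta_0\in H^m(\mathbb R^2)$ with $\dv u_0=0$, the system \eqref{EB1} has a unique solution $(u,\theta)\in C([0,\infty);H^m)$ with these initial data.
\end{thm}

Osgood conditions of this kind appear for slightly supercritical active scalars in \cite{DKSV}. We do not know whether the last condition in \eqref{H} is necessary, and our results do not cover $\Lambda^\beta$ with $\beta<1$.

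Section 2 contains the spectral localization and the commutator estimates. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections 3 and 4. The appendix derives the heat kernel bounds.

\bigskip

\noindent{\bf Notations.}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $d(x)={\rm dist}(x,\partial\Omega)$. The symmetric part of $\nabla u$ is $Su$. The kernel of $e^{-sA}$ is $E_s(x,y)$, and $G_s$ is the Gauss kernel on $\mathbb R^2$. The form domain $\mathcal V$ of $A$ is $H^1_0(\Omega)$ or $H^1(\Omega)$, and
\[
\mathcal Y_T=L^\infty(0,T;\mathcal V)\cap W^{1,\infty}(0,T;L^2),\qquad \kappa(h)=\mu([h,\infty)).
\]
By \eqref{H}, $\|\Phi(A)f\|_2\le C\|f\|_{H^1}$ for $f\in\mathcal V$.

\section{Preliminary}

\subsection{Heat kernel and H\"older spaces}

The operators $e^{-sA}$ and $R_r=\int_0^\infty e^{-s}e^{-sr^2A}ds$ preserve positivity and are contractions on every $L^p$. The following bounds are classical; a derivation is given in Appendix~\ref{app}.

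\begin{lem}\label{lem:heat}
Let $D_s(x,y)=E_s(x,y)-G_s(x-y)$. For all multi-indices $a,b$ there are $C,c>0$ such that, for $0<r\le1$ and $x,y\in\Omega$,
\begin{align}
|\partial_x^a\partial_y^bE_{r^2}(x,y)|&\le Cr^{-2-|a|-|b|}e^{-c|x-y|^2/r^2},\label{K1}\\
|\partial_x^a\partial_y^bD_{r^2}(x,y)|&\le Cr^{-2-|a|-|b|}e^{-c(d(x)+|x-y|)^2/r^2}.\label{K2}
\end{align}
Moreover $|\partial_x^a\partial_y^bE_s|\le C$ for $s\ge1$.
\end{lem}

Integrating these bounds we obtain, for $0<r\le1$ and $1\le q\le\infty$,
\begin{equation}\label{smooth}
r\|\nabla e^{-r^2A}f\|_q+r\|\nabla R_rf\|_q+\|(1+r^2A)e^{-r^2A}f\|_q\le C\|f\|_q ,
\end{equation}
and, for $2<p<\infty$ with conjugate exponent $p'$,
\begin{equation}\label{smooth2}
\|\nabla R_rf\|_{p'}\le Cr^{-1-2/p}\|f\|_1 .
\end{equation}

We also use the characterization of H\"older spaces as interpolation spaces for $A$.

\begin{lem}[{\cite[Sections 2.2 and 3.1]{Lun}}]\label{lem:Holder}
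Let $0<\gamma<1$. A function $f\in L^\infty$ belongs to $C^{1,\gamma}_A$ if and only if
\[
\|f\|_\infty+\sup_{0<r\le1}r^{-1-\gamma}\|Q_rf\|_\infty
\]
is finite, and this quantity is equivalent to $\|f\|_{C^{1,\gamma}}$.
\end{lem}

Since $r^2A=(1+r^2A)Q_r$, the lemma and \eqref{smooth} give
\begin{equation}\label{Aheat}
\|Ae^{-r^2A}f\|_\infty\le Cr^{\gamma-1}\|f\|_{C^{1,\gamma}},\qquad f\in C^{1,\gamma}_A .
\end{equation}
Writing $1-e^{-A/N^2}=\int_0^{N^{-2}}e^{-sA/2}Ae^{-sA/2}ds$, we deduce for $N\ge1$ that
\begin{equation}\label{tail}
\|\nabla(1-e^{-A/N^2})f\|_\infty\le CN^{-\gamma}\|f\|_{C^{1,\gamma}} .
\end{equation}

\subsection{The diffusion operator and the corrector}

\begin{lem}\label{lem:Phi}
{\rm (i)} For every $0<\eta<1$ we have $\kappa(r^2)\ge r^{-1+\eta}$ for all small $r>0$.

{\rm (ii)} For every $N\ge1$ there is a probability measure $V_N$ on $[N^{-2},\infty)$ such that
\[
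e^{-A/N^2}(1+\Phi(A))^{-1}=\int e^{-sA}\,V_N(ds),\qquad V_N([0,s])\le Cg(N)\min\{\sqrt s,1\}.
\]
\end{lem}

\begin{pf}
(i) For $s\le1$ we have $\kappa(s)\le C\Phi(1/s)\le Cs^{-1/2}$. Hence
\[
\Phi(\lambda^2)\le\lambda^2\int_0^{r^2}\kappa(s)\,ds+\kappa(r^2)\le C\lambda^2r+\kappa(r^2).
\]
Take $\lambda=r^{-1+\eta/2}$. Then $\lambda^2r=r^{-1+\eta}$, while $\Phi(\lambda^2)\ge r^{-1+\eta/2}/(C_0g(1/r))$. The claim follows from the second condition in \eqref{H}.

(ii) The function $1/(1+\Phi)$ is completely monotone and equals $1$ at $0$. It is therefore the Laplace transform of a probability measure $V$, and $V([0,s])\le e/(1+\Phi(1/s))$. For $N^{-2}\le s\le1$ this is at most $eC_0g(N)\sqrt s$. We let $V_N$ be the translate of $V$ by $N^{-2}$.
\end{pf}

We say that a measure $V\ge0$ is \emph{normalized} if it is supported in $[s_0,\infty)$ for some $s_0>0$ and $V([0,s])\le\min\{\sqrt s,1\}$ for all $s$. We define
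\[
\mathcal K_V=\int\partial_1e^{-sA}\,V(ds),\qquad
\mathcal K_N=\partial_1e^{-A/N^2}(1+\Phi(A))^{-1}.
\]
By Lemma~\ref{lem:Phi}, $\mathcal K_N=Cg(N)\mathcal K_V$ with a normalized $V$ supported in $[N^{-2},\infty)$. A dyadic summation using \eqref{smooth} gives
\begin{equation}\label{KN}
\|\mathcal K_Nf\|_q\le Cg(N)\log(2N)\|f\|_q,\qquad1\le q\le\infty .
\end{equation}

\subsection{Spectral localization}

We state the lower bound on a superlevel set rather than at a maximum point, so that it applies to $H^1$ functions.

\begin{prop}\label{prop:loc}
{\rm (i)} For $f\in\mathcal V$ and $\ell,h>0$,
\begin{equation}\label{loc1}
\langle\Phi(A)f,(f-\ell)_+\rangle\ge\kappa(h)\big(\ell-\|e^{-hA}f\|_\infty\big)_+\|(f-\ell)_+\|_1 .
\end{equation}
{\rm (ii)} For $f\in L^\infty$, $L\ge1$ and $0<r\le1/L$,
\begin{equation}\label{loc2}
\|e^{-L^2r^2A}Q_rf\|_\infty\le CL^{-2}\|Q_{Lr}f\|_\infty .
\end{equation}
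\end{prop}

\begin{pf}
(i) Let $w=(f-\ell)_+\in\mathcal V$. By the spectral theorem,
\[
\langle\Phi(A)f,w\rangle=\int_0^\infty\langle f-e^{-sA}f,w\rangle\,\mu(ds).
\]
We have $\langle f,w\rangle=\|w\|_2^2+\ell\|w\|_1$ and $e^{-sA}f\le\ell+e^{-sA}w$. So the integrand is at least $\|w\|_2^2-\langle e^{-sA}w,w\rangle\ge0$ for every $s$. For $s\ge h$ it is also at least $(\ell-\|e^{-hA}f\|_\infty)\|w\|_1$. This proves \eqref{loc1}.

(ii) We have $Q_r=r^2AR_r=L^{-2}R_r(1+L^2r^2A)Q_{Lr}$, and we apply \eqref{smooth} at the scale $Lr$.
\end{pf}

\begin{cor}\label{cor:max}
Let $u\in L^\infty(0,T;W^{1,\infty})$ be admissible for a.e.\ $t$. Suppose that $f\in\mathcal Y_T$ satisfies $\partial_tf+u\cdot\nabla f+\Phi(A)f=F$, with $F$ and $f(0)$ bounded. If $\kappa(h)>0$, then
\[
\sup_t\|f\|_\infty\le\max\Big\{\|f(0)\|_\infty,\ \sup_t\|e^{-hA}f\|_\infty+\frac1{\kappa(h)}\sup_t\|F\|_\infty\Big\}.
\]
If $F=0$, then $\|f(t)\|_\infty\le\|f(0)\|_\infty$.
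\end{cor}

\begin{pf}
Let $\ell$ be larger than the claimed bound, and multiply the equation by $(f-\ell)_+$. The transport term integrates to zero, and \eqref{loc1} gives $\frac d{dt}\|(f-\ell)_+\|_2^2\le0$. Hence $f\le\ell$. The same holds for $-f$.
\end{pf}

\subsection{Bilinear estimate on the plane}

We use the Coifman--Meyer theorem~\cite{CM}. Let $\sigma$ be smooth on $\mathbb R^4\setminus\{0\}$, with $|\partial^a\sigma(\xi,\zeta)|\le C_a(|\xi|+|\zeta|)^{-|a|}$ for all $a$. Then the bilinear multiplier with symbol $\sigma$ maps $L^p\times L^\infty$ to $L^p$ for $1<p<\infty$, with norm controlled by finitely many $C_a$. We call such a $\sigma$ a CM symbol.

\begin{lem}\label{lem:plane}
Let $2<p<\infty$, let $V$ be normalized, and put $K=\int\partial_1G_s\,V(ds)$. For $v\in W^{1,p}(\mathbb R^2;\mathbb R^2)$ and $f\in L^\infty(\mathbb R^2)$, let
\[
B(v,f)(x)=\int_{\mathbb R^2}(v(x)-v(y))\cdot\nabla K(x-y)f(y)\,dy .
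\]
Then $\|B(v,f)\|_p\le C_p\|\nabla v\|_p\|f\|_\infty$.
\end{lem}

\begin{pf}
Since $\nabla K\in L^1$, we may assume by approximation that $v$ and $f$ are Schwartz functions. From $\int e^{-s\lambda^2/2}V(ds)\le C/\lambda$ we get $|\partial^a\widehat K(\zeta)|\le C_a|\zeta|^{-|a|}$, uniformly in $V$. With $b(\zeta)=i\zeta\widehat K(\zeta)$, the operator $B$ acts in Fourier variables by
\[
\widehat v(\xi)\cdot\big(b(\zeta)-b(\xi+\zeta)\big)\widehat f(\zeta).
\]
Let $\{\phi_j\}_{j\in\mathbb Z}$ be a dyadic partition of unity, with $\phi_j$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Write $1=\chi_1+\chi_2+\chi_3$, where these are the sums of $\phi_j(\xi)\phi_k(\zeta)$ over $j\le k-3$, over $|j-k|\le2$, and over $j\ge k+3$.

On the support of $\chi_1$ we have $|\xi|\le|\zeta|/2$, and
\[
b(\zeta)-b(\xi+\zeta)=-\sum_l\xi_l\int_0^1(\partial_lb)(\zeta+s\xi)\,ds .
\]
So this part consists of CM symbols acting on $(\nabla v,f)$.

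On the support of $\chi_2+\chi_3$ we have $|\zeta|\le C|\xi|$, and we write $\widehat v=-i|\xi|^{-2}\sum_l\xi_l\widehat{\partial_lv}$. The term with $b(\xi+\zeta)$ is then given by the CM symbols $(\chi_2+\chi_3)(\xi+\zeta)\xi_l|\xi|^{-2}$, followed by convolution with $K$. The latter is bounded on $L^p$ by Mikhlin's theorem. The symbols $\chi_2b(\zeta)\xi_l|\xi|^{-2}$ are also CM symbols.

It remains to estimate
\[
\sum_j\phi_j(D)v\cdot f_j,\qquad f_j=\sum_{k\le j-3}b(D)\phi_k(D)f .
\]
Here $\|f_j\|_\infty\le C2^j\|f\|_\infty$, and the $j$-th term has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. The Littlewood--Paley inequalities bound the sum in $L^p$ by $C\|\nabla v\|_p\|f\|_\infty$.
\end{pf}

\subsection{Commutator estimates}

The first estimate is based on the resolvent commutator formula of \cite{Iw}, put in divergence form so that it holds for both boundary conditions. A semigroup formula of the same kind is used in \cite{AT}.

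\begin{lem}\label{lem:res}
Let $u$ be admissible. For $v,z\in D(A)$,
\begin{equation}\label{Rellich}
\langle u\cdot\nabla v,Az\rangle+\langle Av,u\cdot\nabla z\rangle=2\langle(Su)\nabla v,\nabla z\rangle .
\end{equation}
For $f\in\mathcal V\cap L^\infty$, $0<r\le1$ and $2<p<\infty$,
\begin{align}
\|[u\cdot\nabla,R_r]f\|_\infty&\le Cr^{1-2/p}\|\nabla u\|_p\|\nabla R_rf\|_\infty,\label{commR}\\
\|[u\cdot\nabla,e^{-r^2A}]f\|_\infty&\le C\|\nabla u\|_\infty\|f\|_\infty .\label{commH}
\end{align}
\end{lem}

\begin{pf}
The field $X=(u\cdot\nabla v)\nabla z+(u\cdot\nabla z)\nabla v-(\nabla v\cdot\nabla z)u$ satisfies
\[
\dv X=(u\cdot\nabla v)\Delta z+(u\cdot\nabla z)\Delta v+2\nabla z\cdot(Su)\nabla v .
\]
Its normal component vanishes on $\partial\Omega$. Indeed $u\cdot n=0$, and either $u\cdot\nabla v=u\cdot\nabla z=0$ or $\partial_nv=\partial_nz=0$ there. This proves \eqref{Rellich}.

Let $\varphi\in C_0^\infty(\Omega)$, $v=R_rf$ and $z=R_r\varphi$. Since $u\cdot\nabla$ is skew-symmetric,
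\[
\langle[u\cdot\nabla,R_r]f,\varphi\rangle
=\langle u\cdot\nabla v,z+r^2Az\rangle+\langle v+r^2Av,u\cdot\nabla z\rangle
=2r^2\langle(Su)\nabla v,\nabla z\rangle .
\]
Now \eqref{commR} follows from \eqref{smooth2}. Similarly, differentiating $\langle u\cdot\nabla e^{-sA}f,e^{-(r^2-s)A}\varphi\rangle$ in $s$, we find
\[
\langle[u\cdot\nabla,e^{-r^2A}]f,\varphi\rangle=2\int_0^{r^2}\langle(Su)\nabla e^{-sA}f,\nabla e^{-(r^2-s)A}\varphi\rangle\,ds .
\]
By \eqref{smooth} the integrand is at most $Cs^{-1/2}(r^2-s)^{-1/2}\|\nabla u\|_\infty\|f\|_\infty\|\varphi\|_1$, which gives \eqref{commH}.
\end{pf}

\begin{prop}\label{prop:comm}
Let $2<p<\infty$. There is $C=C(\Omega,p)$ such that, for every normalized $V$, every admissible $u$ and every $f\in\mathcal V\cap L^\infty$,
\[
\|[u\cdot\nabla,\mathcal K_V]f\|_p\le C\|u\|_{W^{1,p}}\|f\|_\infty .
\]
\end{prop}

\begin{pf}
Assume that $\|u\|_{W^{1,p}}=\|f\|_\infty=1$. Then $\|u\|_\infty\le C$, and $u$ has an extension $\bar u$ with $\|\bar u\|_{W^{1,p}(\mathbb R^2)}\le C$. Put $\mathcal L_u=u(x)\cdot\nabla_x+u(y)\cdot\nabla_y$. Integration by parts gives
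\[
[u\cdot\nabla,\partial_1e^{-sA}]f(x)=\int_\Omega\mathcal L_u\partial_{x_1}E_s(x,y)f(y)\,dy .
\]
The part $s>1$ of $V$ contributes a bounded function by Lemma~\ref{lem:heat}, so we may assume that $V$ is supported in $(0,1]$. The sets $I_j=(4^{-j-1},4^{-j}]$, $j\ge0$, satisfy $V(I_j)\le2^{-j}$.

\smallskip
Step 1 (Reduction to the boundary). We write $E_s=G_s+D_s$. The Gauss kernel contributes $B(\bar u,f\chi_\Omega)$, which is controlled by Lemma~\ref{lem:plane}. We are left with
\[
\int|J^u_s(x)|\,V(ds),\qquad J_s^u(x)=\int_\Omega\mathcal L_u\partial_{x_1}D_s(x,y)f(y)\,dy .
\]
Fix $\varrho\in C^\infty(\overline\Omega)$ equal to $d$ near $\partial\Omega$, and let $\tau=(-\partial_2\varrho,\partial_1\varrho)$. This is a smooth admissible field with $|\tau|=1$ on $\partial\Omega$. For $x\in\Omega$, let $x^*$ be a nearest boundary point, and set
\[
c_x=u(x^*)\cdot\tau(x^*),\qquad u^x=u-c_x\tau .
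\]
Since $u$ is tangent, $u^x(x^*)=0$. Also $|c_x|\le C$ and $J_s^u(x)=c_xJ_s^\tau(x)+J_s^{u^x}(x)$.

\smallskip
Step 2 (The tangent field). Let $s=r^2$ and $w=[\tau\cdot\nabla,e^{-sA}]f=\int_\Omega\mathcal L_\tau E_s\,f\,dy$. We have $\|w\|_\infty\le C$ by \eqref{commH}, and $\|w\|_{C^k}\le C_kr^{-k-1}$ by \eqref{K1}. Interpolation gives $\|\nabla w\|_\infty\le C_kr^{-1-1/k}$. Since
\[
J_s^\tau=\partial_1w-\partial_1\tau\cdot\nabla e^{-sA}f-\int_\Omega(\tau(x)-\tau(y))\cdot\nabla\partial_1G_s(x-y)f(y)\,dy,
\]
we obtain $\|J_s^\tau\|_\infty\le C_kr^{-1-1/k}$. On $\{d\ge\sqrt r\}$ we have $|J_s^\tau|\le C$ by \eqref{K2}, and the set $\{d<\sqrt r\}$ has measure at most $C\sqrt r$. Choosing $k\ge4p$, we get $\|J_s^\tau\|_p\le Cr^{-1+1/(4p)}$. Therefore
\[
\int\|J_s^\tau\|_p\,V(ds)\le C\sum_{j\ge0}2^{-j/(4p)}\le C .
\]

\smallskip
Step 3 (The remainder). Fix $2<q<p$ and put
\[
m_k(x)=\Big(4^k\int_{B(x,2^{-k})}|\nabla\bar u|^q\Big)^{1/q}.
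\]
Let $s\in I_j$. We divide $\Omega$ into the shells
\[
\{y:\ 2^{-k-1}<2^{-j}+d(x)+|x-y|\le2^{-k}\}.
\]
Such a shell is empty unless $k_1\le k<j$ and $d(x)\le2^{-k}$, where $k_1$ depends only on $\Omega$. Its area is at most $C4^{-k}$. For $y$ in the shell, the points $x,y,x^*$ lie in $B(x,2^{-k})$. So Morrey's inequality and $u^x(x^*)=0$ give
\[
|u^x(x)|+|u^x(y)|\le C2^{-k}(1+m_k(x)).
\]
By \eqref{K2}, the second derivatives of $D_s$ on the shell are at most $C2^{4j}\exp(-c4^{j-k})$. The shell thus contributes at most $C2^j2^{-(j-k)}(1+m_k(x))$ to $|J_s^{u^x}(x)|$. Summing over $j$ with the weights $V(I_j)\le2^{-j}$, we obtain
\begin{equation}\label{Hardy}
\int|J_s^{u^x}(x)|\,V(ds)\le C\sum_{k\ge k_1}\chi_{\{d\le2^{-k}\}}(x)\,(1+m_k(x)).
\end{equation}

The terms with $1$ sum to at most $C(1+|\log d|)$, which belongs to $L^p$. For each fixed $k$ we have $m_k\le C_k$ by H\"older's inequality. So it suffices to consider the terms with $m_k$ for large $k$.

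For such $k$, take a maximal $2^{-k}$-separated subset of $\partial\Omega$, and let $B_{k,i}$ be the balls of radius $2^{2-k}$ centered at its points. They cover $\{d\le2^{-k}\}$. The sets
\[
F_{k,i}=B_{k,i}\cap\{x\in\Omega:\ 2^{-k-1}<d(x)\le2^{-k}\}
\]
satisfy $|F_{k,i}|\ge c|B_{k,i}|$ and have bounded overlap as both $k$ and $i$ vary. Let $M$ be the Hardy--Littlewood maximal operator, and let $0\le\varphi\in L^{p'}(\Omega)$ be extended by zero. Then
\[
\sum_k\int_{\{d\le2^{-k}\}}m_k\varphi
\le C\sum_{k,i}\int_{F_{k,i}}(M|\nabla\bar u|^q)^{1/q}M\varphi
\le C\|\nabla\bar u\|_p\|\varphi\|_{p'} .
\]
By duality the right hand side of \eqref{Hardy} is bounded in $L^p$, and the proof is complete.
\end{pf}

\section{Proof of Theorem \ref{thm:1}}

In the Neumann case we subtract the constant $\theta_\infty$ from $\theta$, which only changes the pressure. So we assume from now on that $\theta_\infty=0$. We fix
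\[
\eta=\frac{1-\gamma}3,\qquad\nu=\frac2\eta,\qquad\nu\le p<\infty .
\]
We first estimate the temperature for a given velocity.

\begin{prop}\label{prop:lin}
Let $u\in L^\infty(0,T;W^{1,\infty})$ be admissible for a.e.\ $t$, and put $W=\sup_t\|\nabla u\|_p$. The equation $\partial_t\theta+u\cdot\nabla\theta+\Phi(A)\theta=0$ with $\theta(0)=\theta_0$ has a unique solution $\theta\in\mathcal Y_T$. It satisfies $\theta(t)\in C^{1,\gamma}_A$ and
\begin{align}
\|\theta(t)\|_\infty&\le e^{-\delta t}\|\theta_0\|_\infty,\label{decay}\\
\|\theta(t)\|_{C^{1,\gamma}}&\le Ce^{-\delta t}(1+W)^\nu\|\theta_0\|_{C^{1,\gamma}} .\label{Holder}
\end{align}
Here $\delta>0$ depends only on $A$ and $\Phi$, and $C$ is independent of $u$, $\theta_0$ and $T$.
\end{prop}

\begin{pf}
Step 1 (Existence). Consider the Galerkin approximations $\theta_l$ built on eigenfunctions of $A$. Their $L^2$ norms do not increase, and \eqref{Rellich} gives
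\[
\frac12\frac d{dt}\|\nabla\theta_l\|_2^2\le-\langle u\cdot\nabla\theta_l,A\theta_l\rangle\le\|\nabla u\|_\infty\|\nabla\theta_l\|_2^2 .
\]
So they are bounded in $\mathcal Y_T$, and a weak limit is a solution. Uniqueness follows from the $L^2$ estimate. The solution is bounded by Corollary~\ref{cor:max}, and in the Neumann case its mean stays zero.

\smallskip
Step 2 (Decay). Fix $h_0$ with $\kappa(h_0)>0$. There is $q_0<1$ such that $\|e^{-h_0A}f\|_\infty\le q_0\|f\|_\infty$, where $f$ has mean zero in the Neumann case. In the Dirichlet case this holds because $\max e^{-h_0A}1<1$. In the Neumann case it holds because $\min E_{h_0}>0$.

Let $\delta=(1-q_0)\kappa(h_0)/2$ and $\vartheta=e^{\delta t}\theta$. Corollary~\ref{cor:max} with $F=\delta\vartheta$ gives
\[
\sup_t\|\vartheta\|_\infty\le\max\Big\{\|\theta_0\|_\infty,\ \frac{1+q_0}2\sup_t\|\vartheta\|_\infty\Big\},
\]
and \eqref{decay} follows.

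\smallskip
Step 3 (H\"older estimate). By linearity we assume that $\|\theta_0\|_{C^{1,\gamma}}=1$. For $\varepsilon>0$ let
\[
w(r)=r^{1+\gamma}+\varepsilon,\qquad Z=\sup_{0\le t\le T}\ \sup_{0<r\le1}\frac{\|Q_r\vartheta(t)\|_\infty}{w(r)}<\infty .
\]
From $\partial_\rho R_\rho=-2\rho^{-1}R_\rho Q_\rho$ and \eqref{smooth} we have
\[
\|\nabla R_r\vartheta\|_\infty\le C+CZ\int_r^1\frac{w(\rho)}{\rho^2}\,d\rho\le C(1+Z)\Big(1+\frac\varepsilon r\Big).
\]
The block $f=Q_r\vartheta\in\mathcal Y_T$ satisfies
\[
\partial_tf+u\cdot\nabla f+\Phi(A)f=F,\qquad F=\delta f-[u\cdot\nabla,R_r]\vartheta .
\]
By \eqref{commR} and $2/p\le\eta$,
\[
\|F\|_\infty\le\delta Zw(r)+CW(1+Z)r^{-\eta}(r+\varepsilon).
\]

We apply Corollary~\ref{cor:max} with $h=L^2r^2$. By \eqref{loc2}, for $r\le1/L$,
\[
\|e^{-hA}f\|_\infty\le CL^{-2}Zw(Lr)\le CL^{\gamma-1}Zw(r).
\]
We fix $L$ so that this is at most $Zw(r)/4$. For small $r$, Lemma~\ref{lem:Phi} gives $\kappa(h)^{-1}\le Cr^{1-\eta}$. Since $2-2\eta=1+\gamma+\eta$ and $1-2\eta\ge\eta$, we obtain
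\[
\kappa(h)^{-1}\|F\|_\infty\le C(1+W)r^\eta(1+Z)w(r)\le\tfrac14(1+Z)w(r)
\]
for $r\le r_0:=c(1+W)^{-1/\eta}$, with a small constant $c$. Also $\|f(0)\|_\infty\le Cw(r)$ by Lemma~\ref{lem:Holder}. For $r>r_0$ we simply use $\|f\|_\infty\le2\le2r_0^{-2}w(r)$. Altogether,
\[
Z\le\max\{C,\ \tfrac12Z+\tfrac14,\ 2r_0^{-2}\},
\]
so $Z\le C(1+W)^\nu$. We let $\varepsilon\to0$ and use Lemma~\ref{lem:Holder} to get \eqref{Holder}.
\end{pf}

We recall the classical theory of the forced Euler equations (see \cite{Kato,MP}). Let $0<\gamma'<1$. For admissible $u_0\in C^{1,\gamma'}(\overline\Omega)$ and a force in $C([0,T];C^{1,\gamma'}(\overline\Omega))$, there is a unique solution $u\in L^\infty(0,T;C^{1,\gamma'})\cap C([0,T];C^1)$. Admissible fields satisfy
\begin{equation}\label{BS}
\begin{gathered}
\|u\|_{W^{1,p}}\le C(\|\omega\|_p+\|u\|_2),\qquad\|u\|_{C^{1,\gamma}}\le C(\|\omega\|_{C^\gamma}+\|u\|_2),\\
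\|\nabla u\|_\infty\le C\|u\|_2+C(1+\|\omega\|_\infty)\log(e+\|\omega\|_{C^\gamma}).
\end{gathered}
\end{equation}
The next proposition is the main a priori estimate.

\begin{prop}\label{prop:apriori}
Let $(u,\theta)$ solve \eqref{EB1}, \eqref{EB2} on $[0,T]$, with $u\in C([0,T];C^1(\overline\Omega))$ and $\theta\in\mathcal Y_T$. Then
\[
\|u(t)\|_2+\|\omega(t)\|_\infty+e^{\delta t}\|\theta(t)\|_{C^{1,\gamma}}\le C,\qquad0\le t\le T.
\]
The constant depends on the data only through an upper bound for $\|u_0\|_2+\|\omega_0\|_\infty+\|\theta_0\|_{C^{1,\gamma}}$, and it is independent of $T$.
\end{prop}

\begin{pf}
The energy estimate and \eqref{decay} give $\|u(t)\|_2\le C$. For $N\ge1$ put
\[
\Gamma_N=\omega+\mathcal K_N\theta .
\]
The function $\mathcal K_N\theta$ is smooth in $x$ and Lipschitz in $t$. From \eqref{vort} and $\mathcal K_N\Phi(A)=\partial_1e^{-A/N^2}-\mathcal K_N$ we obtain
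\begin{equation}\label{Gamma}
(\partial_t+u\cdot\nabla)\Gamma_N=[u\cdot\nabla,\mathcal K_N]\theta+\mathcal K_N\theta+\partial_1(1-e^{-A/N^2})\theta .
\end{equation}

Let $k_0$ be a large integer with $2^{k_0}>\|\omega_0\|_p$. For $k\ge k_0$, let $t_k$ be the first time at which $\|\omega\|_p=2^k$. Suppose that $t_{k+1}\le T$ exists, and choose
\[
N=2^{\nu k/\gamma}.
\]
On $[0,t_{k+1}]$ we have $\|u\|_{W^{1,p}}\le C2^k$ by \eqref{BS}. We estimate the three terms in \eqref{Gamma} on this interval.

By Proposition~\ref{prop:comm} and \eqref{decay},
\[
\|[u\cdot\nabla,\mathcal K_N]\theta\|_p\le C2^kg(N)e^{-\delta t}.
\]
By \eqref{KN} and the second condition in \eqref{H}, if $k_0$ is large enough,
\begin{equation}\label{corr}
\|\mathcal K_N\theta\|_p\le Cg(N)\log(2N)e^{-\delta t}\le2^{k-2}e^{-\delta t}.
\end{equation}
By \eqref{tail} and \eqref{Holder},
\[
\|\partial_1(1-e^{-A/N^2})\theta\|_p\le CN^{-\gamma}2^{\nu k}e^{-\delta t}=Ce^{-\delta t}.
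\]

The flow of $u$ preserves measure. Integrating \eqref{Gamma} along it and using \eqref{corr} at both endpoints, we find
\[
2^{k-1}\le\|\Gamma_N(t_{k+1})\|_p-\|\Gamma_N(t_k)\|_p\le C2^kg(2^{\nu k/\gamma})\int_{t_k}^{t_{k+1}}e^{-\delta t}dt .
\]
Consequently, whenever $t_{l+1}\le T$ exists,
\begin{equation}\label{sum}
\sum_{k=k_0}^l\frac1{g(2^{\nu k/\gamma})}\le C\int_0^Te^{-\delta t}dt\le\frac C\delta .
\end{equation}
Since $g$ is nondecreasing, the last condition in \eqref{H} implies that the full series diverges. Hence $l$ is bounded independently of $T$, and so is $\sup_t\|\omega\|_p$.

Now \eqref{BS} and \eqref{Holder} give $\|\theta(t)\|_{C^{1,\gamma}}\le Ce^{-\delta t}$. Finally \eqref{vort} yields $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+C/\delta$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{thm:1}}.
Fix $T>0$ and let $\mathcal X=C([0,T];C^{1,\gamma/2}(\overline\Omega))$. Given $\Theta\in\mathcal X$, let $u$ solve the Euler equations with datum $u_0$ and force $\Theta e_2$. Let $\mathcal S(\Theta)=\theta$ be the solution given by Proposition~\ref{prop:lin} for this $u$.

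If $\Theta$ ranges over a bounded subset of $\mathcal X$, then $\|u\|_2$ and $\|\omega\|_\infty$ are bounded. Hence $\theta$ is bounded in $L^\infty(0,T;C^{1,\gamma})\cap W^{1,\infty}(0,T;L^2)$, which embeds compactly in $\mathcal X$. For two inputs $\Theta_1,\Theta_2$, the energy estimates give
\begin{equation}\label{diff}
\begin{split}
\tfrac d{dt}\|u_1-u_2\|_2&\le\|\nabla u_1\|_\infty\|u_1-u_2\|_2+\|\Theta_1-\Theta_2\|_2,\\
\tfrac d{dt}\|\theta_1-\theta_2\|_2&\le\|\nabla\theta_1\|_\infty\|u_1-u_2\|_2 .
\end{split}
\end{equation}
Together with compactness, this shows that $\mathcal S:\mathcal X\to\mathcal X$ is continuous and compact.

If $\Theta=\lambda\mathcal S(\Theta)$ with $0\le\lambda\le1$, then $(u,\Theta)$ solves \eqref{EB1} with data $(u_0,\lambda\theta_0)$. By Proposition~\ref{prop:apriori}, all such $\Theta$ lie in a bounded subset of $\mathcal X$. The Leray--Schauder theorem therefore gives a fixed point, which is a solution on $[0,T]$. Uniqueness follows from \eqref{diff} with $\Theta_i=\theta_i$. Since $T$ is arbitrary, the solution is global.

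The first two bounds in \eqref{bounds} are those of Proposition~\ref{prop:apriori}. Since $u$ is Lipschitz and $\nabla\theta\in L^\infty(0,\infty;C^\gamma)$, equation \eqref{vort} propagates the $C^\gamma$ norm, and
\[
\|\omega(t)\|_{C^\gamma}\le Y(t):=e+\|\omega_0\|_{C^\gamma}+\int_0^t\big(\|\nabla u\|_\infty\|\omega\|_{C^\gamma}+\|\theta\|_{C^{1,\gamma}}\big)\,dt' .
\]
By \eqref{BS} we have $Y'\le CY\log Y$, which gives the third bound.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:2}}

The operator $\Phi(-\Delta)$ is a nonnegative Fourier multiplier of order at most one. So the $H^m$ energy method applies as for the system without diffusion~\cite{CN}. It gives a unique maximal solution on an interval $[0,T^*)$, and if $T^*<\infty$ then $\int_0^{T^*}\|\nabla\theta\|_\infty\,dt=\infty$. Suppose that $T^*<\infty$.

Choose $0<\gamma<\min\{1,m-2\}$. Then choose $p\ge\nu=6/(1-\gamma)$ so large that
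\[
\gamma':=(1+\gamma)(1-2/p)-1>0 .
\]
Subsections 2.1--2.3 and Lemma~\ref{lem:res} hold on $\mathbb R^2$ with $E_s=G_s$ and $\mathcal V=H^1$. The norms $\|\theta\|_2$ and $\|\theta\|_\infty$ do not increase. Step 3 of the proof of Proposition~\ref{prop:lin}, with $\delta=0$, gives
\begin{equation}\label{planeH}
\|\theta(t)\|_{C^{1,\gamma}}\le C\big(1+\sup_{t'\le t}\|\omega(t')\|_p\big)^\nu .
\end{equation}
Interpolating \eqref{Aheat} with $\|Ae^{-r^2A}\theta\|_2\le r^{-2}\|\theta\|_2$, we obtain in place of \eqref{tail}
\[
\|\nabla(1-e^{-A/N^2})\theta\|_p\le CN^{-\gamma'}(\|\theta\|_2+\|\theta\|_{C^{1,\gamma}}).
\]
Lemma~\ref{lem:plane} gives directly $\|[u\cdot\nabla,\mathcal K_N]\theta\|_p\le Cg(N)\|\omega\|_p\|\theta\|_\infty$, and \eqref{KN} holds with $q=p$.

We now repeat the proof of Proposition~\ref{prop:apriori} with $\delta=0$ and $N=2^{\nu k/\gamma'}$. In place of \eqref{sum} we get
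\[
\sum_{k=k_0}^l\frac1{g(2^{\nu k/\gamma'})}\le CT^*
\]
whenever $\|\omega\|_p$ reaches $2^{l+1}$. Hence $\|\omega\|_p$ is bounded on $[0,T^*)$. By \eqref{planeH}, so is $\|\nabla\theta\|_\infty$, which is a contradiction.
\hfill$\Box$

\appendix

\section{Heat kernel near the boundary}\label{app}

\noindent{\bf Proof of Lemma~\ref{lem:heat}}.
For $a=b=0$, \eqref{K1} is the Gaussian upper bound \cite[Chapter 3]{Dav}. As a function of $(s,x)$, the kernel solves the heat equation with the boundary condition. The local estimates up to the boundary \cite[Chapter IV]{LSU}, on parabolic cylinders of size $r/2$, therefore give \eqref{K1} for $b=0$. The function $\partial_x^aE_s(x,y)$ solves the same problem in $(s,y)$, and a second application gives \eqref{K1} in general. The bound for $s\ge1$ follows from $e^{-sA}=e^{-A/2}e^{-(s-1)A}e^{-A/2}$.

Since $G_s$ also satisfies \eqref{K1}, so does $D_s$. This proves \eqref{K2} when $d(x)\le r$.

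Let $d(x)>r$. As a function of $(s,y)$, $\partial_x^aD_s(x,y)$ solves the heat equation with zero initial value. Its Dirichlet or Neumann data are smooth and vanish to infinite order at $s=0$. So it is smooth up to $s=0$, and $\partial_x^a\partial_y^bD_s(x,\cdot)$ is a solution of the heat equation which vanishes at $s=0$. For $y\in\partial\Omega$ and $s\le r^2$, \eqref{K1} bounds it by
\[
Cs^{-1-(|a|+|b|)/2}e^{-cd(x)^2/s}\le Cr^{-2-|a|-|b|}e^{-cd(x)^2/(2r^2)} .
\]
By the maximum principle the same bound holds for all $y\in\Omega$ at $s=r^2$. The geometric mean of this bound and \eqref{K1} is \eqref{K2}.
\hfill$\Box$

\end{document}
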